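\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\mix}{\mathrm{Mix}}

\begin{document}
\title{Ex-Post Individually Rational Repeated Auctions\\ under Persistent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much revenue a seller can collect over $T$ rounds if no buyer may ever end up with negative utility. When values are drawn independently in each round, dynamic mechanisms are known to collect almost the full surplus. Does this remain true when values are correlated over time? We show that it does whenever long-run forecasts are the same after every history, and in particular for every irreducible finite Markov chain. Our mechanism is exactly truthful and ex-post individually rational in every round, for any number of buyers and any finite sets of outcomes and valuations. For one buyer with positive Markov values we determine the optimal loss: it is $(\sigma+o(1))\sqrt{T\ln T}$, where $\sigma^2$ is the asymptotic variance of the values. We also show that ``after every history'' cannot be weakened to ``with high probability''. An exception of arbitrarily small probability can reduce the revenue from an i.i.d.\ buyer to within a constant factor of a linear programming benchmark, which may be an arbitrarily small fraction of the surplus. For deterministic mechanisms it can erase the entire gain over posted prices.
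\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly can earn much more than the sum of the optimal one-shot revenues. The simplest way is to run efficient auctions and charge each buyer his expected future utility as an entry fee. But a buyer whose values turn out low then loses money, which consumer protection laws and the billing rules of advertising platforms often forbid \cite{KS15,PPPR16}.

This has led to a theory of dynamic mechanisms that are \emph{ex-post individually rational} (ex-post IR), meaning that a truthful buyer has nonnegative utility in every realization. Such mechanisms can beat static ones by an unbounded factor \cite{PPPR16}. When values are independent across rounds, optimal mechanisms need only track a balance for each buyer \cite{ADH16,MPTZ16}. When they are also identically distributed, the seller can collect all but a vanishing fraction of the surplus \cite{BMP18}.

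These mechanisms take a fee for future service out of the utility that the buyer has accumulated, and they curtail the service when his balance runs out. They are truthful for two reasons:
\begin{enumerate}
\item The seller knows exactly what future service is worth to the buyer, and sets the fee equal to that amount.
\item The buyer is therefore indifferent to being cut off, and has no reason to manipulate his balance.
\end{enumerate}
Both fail when values persist. A buyer who expects low values will underbid to escape the fee. A buyer who expects high values will overbid to keep the service, and he loses money if those values do not arrive.

Much less is known in this case. The optimum solves a linear program over all sequences of values \cite{PPPR16}, a constant approximation is known for marginals with monotone hazard rate \cite{LP18}, and two-state chains have been analyzed in detail \cite{FK19,KL21}. In the related model of sequential screening, ex-post IR can remove all the gains from dynamics \cite{KS15}. This leaves a basic question open.
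\begin{center}
\emph{How much of the surplus can an ex-post IR mechanism extract\\ when values are correlated over time?}
\end{center}

\paragraph{Our setting and main results.}
There are $n$ buyers and $T$ rounds, and in each round the seller chooses from a finite set of outcomes. Each buyer has finitely many possible valuations. The profile $v_t$ of valuations in round $t$ may be correlated across rounds and across buyers. Let $\FB_T$ be the expected first-best surplus, which bounds the revenue of every ex-post IR mechanism. Let $u_i(v)$ be the utility of buyer $i$ in the one-shot VCG auction at profile $v$, and let $\cF_t$ contain everything that any buyer knows about the values by round $t$. Section~\ref{sec:framework} gives the formal model.

\begin{definition}
A value process is {\bf forgetful} if there are constants $f_1,\dots,f_n$ such that
\[
\E\Big[\frac1B\sum_{k=1}^B u_i(v_{t+k})\,\Big|\,\cF_t\Big]\to f_i\qquad\text{as }B\to\infty,
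\]
uniformly over buyers $i$, rounds $t$ and histories.
\end{definition}

Examples include every irreducible finite Markov chain, however persistent, and every stationary uniformly mixing process. Our first result is that ex-post IR is asymptotically free for all of them.

\begin{theorem}\label{th:main}
For every forgetful process there is a truthful, per-round ex-post IR mechanism with revenue $\FB_T-o(T)$.
\end{theorem}

For Markov chains we find the rate. We write $\OPT_T$ for the optimal ex-post IR revenue from a single buyer of one item per round.

\begin{theorem}\label{th:rate}
Let the valuations be driven by an irreducible finite Markov chain, and let $\sigma_i^2=\lim_T\frac1T\mathrm{Var}\sum_{t\le T}u_i(v_t)$.
\begin{enumerate}
\item[(a)] There is a truthful, per-round ex-post IR mechanism with revenue at least
\[
\FB_T-\textstyle\sum_i\sigma_i\sqrt{T\ln T}-O(\sqrt T).
\]
\item[(b)] For a single buyer whose values are positive, $\FB_T-\OPT_T=(\sigma_1+o(1))\sqrt{T\ln T}$.
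\end{enumerate}
\end{theorem}

To our knowledge, the leading term in (b) was not known even for i.i.d.\ values. We also identify exactly which finite chains allow full extraction.

\begin{theorem}\label{th:iff}
For a single buyer whose values are positive and driven by a finite Markov chain, $\FB_T-\OPT_T=o(T)$ if and only if all reachable recurrent classes have the same mean value.
\end{theorem}

Theorems~\ref{th:main} and~\ref{th:rate}(a) are proved in Section~\ref{sec:revenue}. Theorems~\ref{th:rate}(b) and~\ref{th:iff} are proved in Appendix~\ref{app:missing}.

\paragraph{Adding a rare buyer.}
One might expect a small violation of forgetfulness to cause a small loss. To test this, let $\mix(F,G,\delta)$ be the following single-buyer process. With probability $1-\delta$ the buyer is \emph{ordinary} and his values are i.i.d.\ from $F$. With probability $\delta$ he is \emph{rare} and they are i.i.d.\ from $G$. He knows which he is. If $F$ has mean $\mu$, an entry fee earns about $(1-\delta)\mu$ per round. Under ex-post IR, however, the revenue is discontinuous at $\delta=0$.

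Let $F$ have finite support $A$, and let $\Mye(F)=\max_p p\Pr[v\ge p]$ be its monopoly revenue. Define
\[
\MB(F)=\max_{x:A\to[0,1]\text{ nondecreasing}}\ \E_{v\sim F}\Big[v\,x(v)-\max_{r\in A,\ r\le v}x(r)(v-r)\Big].
\]
Taking $x$ to be a threshold shows that $\MB(F)\ge\Mye(F)$. This is the \emph{mean-based revenue}, which Braverman et al.\ \cite{BMSW18} introduced to study buyers who run learning algorithms. They show that it can be unboundedly larger than $\Mye(F)$ and at the same time unboundedly smaller than $\mu$. It turns out to govern the revenue from fully rational buyers as well.

\begin{theorem}\label{th:rare}
Let $F$ have finite support of size at least two, scaled to lie in $(0,1/3]$. Consider the processes $\mix(F,G,\delta)$, where $G$ has finite support in $[0,1]$.
\begin{enumerate}
\item[(a)] There are $G$ and $c,\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and all $T$,
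\[
\OPT_T\le T\cdot\min\{\mu-c,\ 3.15\,\MB(F)\}.
\]
\item[(b)] For every $\epsilon>0$ there are $G$ and $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and all $T$, no deterministic ex-post IR mechanism earns more than $T(\Mye(F)+\epsilon)$.
\item[(c)] For every $\epsilon>0$ there is $\delta_0>0$ such that $\OPT_T\ge T(\MB(F)-\epsilon)$ for all $G$, all $\delta\le\delta_0$ and all large $T$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rare}. Parts (a) and (c) determine the revenue that survives a rare buyer up to a constant factor, for every $F$. We do not claim that $3.15$ is the best factor, or that the constant in Theorem~\ref{th:rate}(a) is optimal for several buyers. Our proof of exact truthfulness uses the finiteness of the valuation sets.

\section{Our framework}\label{sec:framework}

\subsection{Setup}

In each round $t=1,\dots,T$ the seller picks an outcome from a finite set $O$, which contains a null outcome $\emptyset$. The valuation of buyer $i$ in round $t$ is a function $v_{i,t}:O\to[-1,1]$ with $v_{i,t}(\emptyset)=0$, taken from a finite set $V_i$. Utilities are quasilinear and add across rounds. This covers combinatorial auctions and public projects. Since values may be negative, it also covers two-sided markets. In the \emph{single-buyer model}, $n=1$, $O=\{\emptyset,\text{sell}\}$, and a valuation is a number in $[0,1]$.

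\paragraph{Surplus.} For a profile $v$, let $o^*(v)$ be an outcome that maximizes $\sum_i v_i(o)$, and let $w(v)\in[0,n]$ be the maximum. Then
\[
\FB_T=\E\sum_{t\le T}w(v_t),\qquad u_i(v)=w(v)-\max_o\sum_{j\ne i}v_j(o)\in[-1,1].
\]
In the single-buyer model, $u_1(v)=w(v)=v$.

\subsection{Value processes}

The process $(v_t)$ is adapted to a filtration $(\cF_t)$. It is exogenous: the process and the filtration are independent of the coins of the seller and the buyers, and are not affected by play. In round $t$, buyer $i$ knows $v_{i,t}$ and possibly all of $\cF_t$.

\paragraph{Forecast error.} Given $f_1,\dots,f_n\in[-1,1]$ and integers $L\ge0$ and $B\ge1$, let $\psi(L,B)$ be the least number such that, almost surely,
\begin{equation}\label{eq:psi}
\Big|\E\Big[\sum_{k=1}^B\big(u_i(v_{t+L+k})-f_i\big)\,\Big|\,\cF_t\Big]\Big|\le B\,\psi(L,B)\qquad\text{for all $i$ and all $t\ge1$.}
\end{equation}
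The process is forgetful if $\psi(0,B)\to0$ for some choice of the $f_i$.

\paragraph{Markov values.} The valuations are \emph{driven by} a finite Markov chain $(\theta_t)$ if $v_t=v(\theta_t)$ and $\cF_t$ is generated by $\theta_1,\dots,\theta_t$. The initial distribution is arbitrary. A single buyer observes $\theta_t$. The process $\mix(F,G,\delta)$ is of this form, with states (class, value). Constants in asymptotic notation may depend on the environment and the process, but not on $T$ or on the mechanism.

\subsection{Requirements on a mechanism}

Our positive results meet two strong requirements.

\paragraph{Truthful.} After every history of play, if the others report truthfully from now on, then a buyer maximizes his expected utility by doing so too. This holds even if he observes $\cF_t$ and all past reports and outcomes.

\paragraph{Per-round ex-post IR.} A truthful buyer has nonnegative utility in every round, for all values, all reports of the others and all coins of the seller. As in \cite{ADH16}, the seller may pay a rebate in the last round.

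\medskip
Our impossibility results concern a single buyer with Markov values, and they assume much less.

\paragraph{Admissible.} By the revelation principle we may let the buyer report states. For a path $\theta$, let $x_t(\theta)$ be the probability of a sale in round $t$, which depends only on $\theta_1,\dots,\theta_t$. Let $Y(\theta)$ be $\sum_t x_t(\theta)v(\theta_t)$ minus the expected total payment. The mechanism is \emph{admissible} if truthful reporting is optimal ex ante and $Y(\theta)\ge0$ on every path of positive probability. It is \emph{deterministic} if $x_t(\theta)\in\{0,1\}$ always. We define $\OPT_T$ as the supremum of the revenue of admissible mechanisms.

A buyer who has path $\theta$ and reports $\theta'$, ignoring the seller's coins, gets utility
\begin{equation}\label{eq:dev}
Y(\theta')+\sum_t x_t(\theta')\big(v(\theta_t)-v(\theta'_t)\big).
\end{equation}

\section{Our Mechanism}

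Buyers pay their bids and receive a rebate at the end. The rebate consists of an initial credit, plus their VCG utilities, minus a fee $f_i$ for each round of service. A score tracks how each buyer's VCG utilities compare with the fee. Service is withdrawn when a score falls so low that the credit is in danger.

Two features make it unprofitable to manipulate the scores. First, service is withdrawn gradually, in blocks, and with advance notice. A report therefore has only a small effect, and only on stretches of time about which the buyer knows little more than the seller. Second, with a small probability the seller runs a test auction in which every lie is strictly costly.

\begin{definition}[The mechanism]\label{def:mech}
The parameters are a notice period $L\ge0$, a block length $B\ge1$, a width $M>0$, a probability $\eta\in(0,1]$ and thresholds $a_1,\dots,a_n\ge0$. Let $r_t$ be the profile of valuations reported in round $t$.
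\begin{itemize}
\item {\bf State:} The scores and the shortfall after round $t$ are
\[
S_{i,t}=\sum_{s\le t}\big(u_i(r_s)-f_i\big),\qquad D_t=\max_i\max_{s\le t}\,(-S_{i,s}-a_i)^+ .
\]
Both are $0$ for $t\le0$.
\item {\bf Service level:} For $0\le j<\lfloor T/B\rfloor$, block $j$ consists of rounds $jB+1,\dots,(j+1)B$, and its \emph{decision time} is $d_j=jB-L$. In every round $t$ of block $j$,
\[
x_t=(1-D_{d_j}/M)^+ .
\]
After the last block, $x_t=0$.
\item {\bf Allocation rule:} With probability $(1-\eta)x_t$, choose $o^*(r_t)$. With probability $\eta$, run the \emph{test auction}: draw $o\in O$ and $z\in[-n,n]$ uniformly and independently, and choose $o$ if $\sum_j r_{j,t}(o)\ge z$. In all other cases choose $\emptyset$.
\item {\bf Payment rule:} In each round, buyer $i$ pays his reported value for the chosen outcome. At the end he receives
\[
\rho_i=(1-\eta)\Big[K_i+\sum_t x_t\big(u_i(r_t)-f_i\big)\Big]+\eta\sum_t g(r_t),
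\]
where $K_i=a_i+M+2(L+B)$ and $g(r)=\E_{o,z}\big(\sum_j r_j(o)-z\big)^+\in[0,n]$.
\end{itemize}
\end{definition}

The mechanism does not use the law of the process beyond the numbers $f_i$ and the choice of parameters.

\section{Revenue guarantees}\label{sec:revenue}

The cost of a lie in the test auction will be at least
\[
\Delta=\min_i\ \min_{v\ne v'\in V_i}\ \frac1{4n|O|}\sum_{o\in O}\big(v(o)-v'(o)\big)^2\in(0,1].
\]
(If no buyer has two valuations, let $\Delta=1$.)

\subsection{Revenue under forgetful processes}

Theorem~\ref{th:main} follows from the next proposition by a choice of parameters.

\begin{proposition}\label{pp:mech}
Let $\psi=\psi(L,B)$, and suppose that $2T\psi\le\eta\Delta M$. Then the mechanism of Definition~\ref{def:mech}
\begin{enumerate}
\item[(a)] is per-round ex-post IR,
\item[(b)] is truthful, and
\item[(c)] has revenue at least
\[
\FB_T-\sum_i a_i-nT\Pr[D_T>0]-n(n+5)\,(M+L+B+T\psi+\eta T),
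\]
where the probability is taken under truthful reports.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) \emph{Participation.} A truthful buyer has utility $0$ in each round apart from the rebate. So it suffices to show that the bracket in $\rho_i$ is nonnegative for all reports. For $y\in[0,1)$, let $\tau(y)$ be the last round with $x_t>y$, or $0$ if there is none. Since $x_t$ is nonincreasing,
\[
\sum_t x_t\big(u_i(r_t)-f_i\big)=\int_0^1S_{i,\tau(y)}\,dy .
\]
Suppose that $\tau=\tau(y)\ge1$, and let $d$ be the decision time of the block containing $\tau$. Since $x_\tau>0$, we have $D_d<M$, and so $S_{i,d}\ge-a_i-M$. Also $\tau-d\le L+B$, and the score drops by at most $2$ per round. Hence $S_{i,\tau}\ge-K_i$, as required.

\smallskip
(b) \emph{Incentives.} Fix a buyer $i$ and a history at round $s$, and condition on that history. Suppose that the others are truthful from now on.

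Consider one round with true profile $v$ and reported profile $r$. By the definitions of $u_i$ and $w$,
\begin{equation}\label{eq:vcg}
(v_i-r_i)(o^*(r))+u_i(r)\le u_i(v).
\end{equation}
For the test auction, fix $o$ and put $b=\sum_jv_j(o)$ and $b'=\sum_jr_j(o)$. Averaging over $z$, the buyer's value minus his payment, plus the contribution of $o$ to $g(r)$, is
\[
(b-b')\,\frac{b'+n}{2n}+\frac{(b'+n)^2}{4n}=\frac{(b+n)^2}{4n}-\frac{(v_i(o)-r_i(o))^2}{4n}.
\]
The average of this over $o$ is $g(v)$ if $r_i=v_i$, and at most $g(v)-\Delta$ otherwise.

Now take any strategy from round $s$ on. Let $N$ be the number of its lies and $x'_t$ the resulting service levels. Let $x_t$ be the service levels that truthful reporting from round $s$ on would produce along the same valuations. Up to a term fixed by the history, the expected utility of the strategy is at most
\[
\E\sum_{t\ge s}\Big[(1-\eta)\,x'_t\big(u_i(v_t)-f_i\big)+\eta\,g(v_t)\Big]-\eta\Delta\,\E N .
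\]
Truthful reporting attains this expression with $x'_t=x_t$ and $N=0$. So the gain from deviating is at most
\begin{equation}\label{eq:gain}
(1-\eta)\,\E\sum_{t\ge s}(x'_t-x_t)\big(u_i(v_t)-f_i\big)-\eta\Delta\,\E N .
\end{equation}

On blocks with $d_j<s$, and after the last block, $x'_t=x_t$. On a block with $d_j\ge s$, the difference $x'_t-x_t$ is constant and is determined by round $d_j$. Each lie changes every score by at most $2$, so $|x'_t-x_t|\le2N/M$. Condition on everything up to round $d_j$. By exogeneity and \eqref{eq:psi}, the block contributes at most $B\psi\cdot2\,\E N/M$ to the sum in \eqref{eq:gain}. There are at most $T/B$ blocks, so \eqref{eq:gain} is at most $(2T\psi/M-\eta\Delta)\,\E N\le0$.

\smallskip
(c) \emph{Revenue.} Under truthful reports, the revenue is the welfare minus $\sum_i\rho_i$. Averaged over the seller's coins, the welfare in round $t$ is at least
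\[
(1-\eta)x_tw(v_t)-\eta n\ \ge\ w(v_t)-n(1-x_t)-2n\eta .
\]
If $D_T=0$, then $x_t=1$ in all but at most $B$ rounds. So the expected welfare is at least $\FB_T-nT\Pr[D_T>0]-nB-2n\eta T$.

The blocks with $d_j\le0$ cover at most $L+B$ rounds. Applying \eqref{eq:psi} to each of the other blocks gives
\[
\E\rho_i\le K_i+2(L+B)+T\psi+\eta nT .
\]
Subtracting these bounds from the welfare proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\epsilon\in(0,1)$ and choose $B$ with $\psi=\psi(0,B)\le\epsilon^2\Delta/2$. Take $L=0$, $\eta=\epsilon$ and $M=a_i=\epsilon T$. The hypothesis of Proposition~\ref{pp:mech} holds.

For $j\ge1$, subtract from the increase of the truthful score over block $j$ its conditional expectation given $\cF_{jB}$. This gives martingale differences bounded by $4B$. At all times, $S_{i,t}$ is at least a partial sum of them minus $T\psi+4B$, and $T\psi\le\epsilon T/2$. By Kolmogorov's maximal inequality, $\Pr[D_T>0]\to0$. So the loss is $O(\epsilon)T+o(T)$. Now let $\epsilon\to0$ slowly with $T$.
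\end{proof}

\subsection{Revenue under Markov values}

We use the standard exponential tilting of a finite chain; see \cite{Mil61} and \cite[Section~3.1]{DZ98}.

\begin{fact}\label{fact:tilt}
Let $P$ be an irreducible finite transition matrix. Let $y$ be a function on the states with stationary mean $0$ and asymptotic variance $\sigma^2$, and put $S_t=\sum_{s\le t}y(\theta_s)$. The matrix $P(\theta,\theta')e^{-\lambda y(\theta')}$ has Perron root $e^{\Lambda(\lambda)}$ and a positive right eigenvector $h_\lambda$, both analytic in $\lambda$, with $h_0\equiv1$. Moreover $\Lambda\ge0$, and $\Lambda(\lambda)=\sigma^2\lambda^2/2+O(|\lambda|^3)$ near $0$. The process
\[
J_t(\lambda)=e^{-\lambda(S_t-S_1)-(t-1)\Lambda(\lambda)}\,h_\lambda(\theta_t)/h_\lambda(\theta_1)
\]
is a martingale of mean $1$. It is the likelihood ratio of the chain with the same initial distribution and transition matrix
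\[
Q(\theta,\theta')=P(\theta,\theta')\,e^{-\lambda y(\theta')-\Lambda(\lambda)}\,h_\lambda(\theta')/h_\lambda(\theta).
\]
Finally, $\E_QS_T=-T\Lambda'(\lambda)+O(1)$, uniformly for small $\lambda$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:rate}(a)]
Let $f_i$ be the stationary mean of $u_i$, and let $B$ be the period of the chain. The average of $P^{L+1},\dots,P^{L+B}$ converges geometrically to the stationary projection. So $\psi(L,B)\le T^{-2}$ for some $L=O(\ln T)$. Take $M=1$, $\eta=2/(\Delta T)$ and $a_i=\sigma_i\sqrt{T\ln T}+\sqrt T$. The hypothesis of Proposition~\ref{pp:mech} holds for large $T$.

Apply Fact~\ref{fact:tilt} to $y=u_i-f_i$. The maximal inequality for $J_t(\lambda)$ gives, for small $\lambda>0$,
\[
\Pr\Big[\min_{t\le T}S_{i,t}<-a_i\Big]=O\big(e^{-\lambda a_i+T\Lambda(\lambda)}\big).
\]
Take $\lambda=\sigma_i^{-1}\sqrt{\ln T/T}$ if $\sigma_i>0$, and $\lambda=T^{-1/3}$ otherwise. In both cases the bound is $O(T^{-1/2})$. So $T\Pr[D_T>0]=O(\sqrt T)$, and Proposition~\ref{pp:mech}(c) gives the claim.
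\end{proof}

The matching lower bound uses the tilted chain as a deviation. The buyer can report a path with law $Q$, whose values are slightly lower than his own. Ex-post IR caps his payment at the reported value. If the tilt is mild enough, an almost efficient mechanism must keep serving such paths, and he keeps the difference. Appendix~\ref{app:missing} gives the proof.

\section{Other related work}

{\noindent\bf Ex-post IR dynamic auctions.} The closest earlier results are those of Balseiro, Mirrokni and Paes Leme \cite{BMP18}. They approach the full surplus with i.i.d.\ values, and under an additional martingale constraint they determine the loss up to polylogarithmic factors. Charging the bid and paying a final rebate is the normal form of \cite{ADH16,MPTZ16}. Agrawal et al.\ \cite{ADMS18} use a pay-your-bid account with slack of order $\sqrt{T\ln T}$ and withdraw service when it runs out. For i.i.d.\ values they obtain ex-post IR with high probability. Our scores are accounts of the same kind. Braverman, Schneider and Weinberg \cite{BSW21} treat adversarial values, for bidders who cannot pay more than their value. Our buyers are free to overbid, which is the main difficulty.

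\smallskip
{\noindent\bf Persistent private information.} Efficiency with Markov types has been obtained under participation constraints that hold in expectation \cite{AS13,BV10}, and approximately without transfers \cite{ET13}. Noda \cite{Nod19} extracts the full surplus by exploiting correlation between agents over time, again with participation in expectation. With limited liability, optimal contracts have been studied for two-state chains \cite{FK19,KL21}. With more states, the usual first-order approach can fail even without limited liability \cite{BL19}.

\smallskip
{\noindent\bf When dynamics do not help.} Kr\"ahmer and Strausz \cite{KS15} give conditions under which withdrawal rights make a static contract optimal for one good. Balseiro, Kim and Russo \cite{BKR21} show that static mechanisms are minimax optimal when the distribution is unknown. In Theorem~\ref{th:rare} the seller has a correct prior, which is arbitrarily close to i.i.d.

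\smallskip
{\noindent\bf Limiting the influence of a report.} Mixing an insensitive mechanism with a strictly truthful one to get exact truthfulness is due to Nissim, Smorodinsky and Tennenholtz \cite{NST12}. Delayed reactions have been used against agents who discount the future \cite{HLNW22}. Our buyers do not discount, and the delay works because their information becomes stale.

\appendix
\section{Revenue in the presence of a rare buyer}\label{app:rare}

\subsection{Upper bounds}

The rare buyer's values will be about $k$ times the ordinary ones. He can pose as ordinary, so he must be promised a large utility. Ex-post IR forces the seller to deliver it without exposing him to losses, and the ordinary buyer can exploit any such offer.

Fix $k\in(1,3]$ and $\gamma\in(0,1)$. Let $Z\subset[0,1]$ be a finite grid with gaps at most $\gamma$ that contains $0$, $1$, $A$ and $kA$. Let $G$ draw $kv$ with $v\sim F$ with probability $1-\gamma$, and a uniform point of $Z$ otherwise. For a nondecreasing $x:[0,1]\to[0,1]$, write $X(z)=\int_0^zx$ and
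\[
\Gamma_k(x)=\E_{v\sim F}\Big[\frac{X(kv)}k-\sup_{r\in[0,1]}\Big(x(r)(v-r)+\frac{X(r)}k\Big)\Big].
\]

\begin{lemma}\label{lem:rare}
For every $\delta\in(0,1)$ and every $T$, an admissible mechanism for $\mix(F,G,\delta)$ has revenue at most
\[
T\Big(\frac k{k-1}\big(\Gamma+3\gamma\big)+\delta\Big),\qquad\text{where }\Gamma=\sup_x\Gamma_k(x).
\]
For deterministic mechanisms, the supremum may be restricted to $\{0,1\}$-valued $x$.
\end{lemma}

\begin{proof}
Let $\Wel\le T$ and $\Pay$ be the expected total value and payment of a truthful ordinary buyer. For $h\in Z^t$, let $Y(h)\ge0$ be the expected total utility of a truthful rare buyer whose first $t$ values are $h$. Write $Y_0$ for this quantity at the empty history.

\emph{Step 1: the rare buyer poses as ordinary.} His value in round $t$ can be generated from independent variables $v_t\sim F$ and $\xi_t\sim\mathrm{Bernoulli}(1-\gamma)$. It is $kv_t$ if $\xi_t=1$, and uniform on $Z$ otherwise. Having seen his value, he samples $(v_t,\xi_t)$ from its conditional law and reports $v_t$. The reports are i.i.d.\ from $F$ and independent of the $\xi_t$. Hence
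\begin{equation}\label{eq:Y0}
Y_0\ge(1-\gamma)\,k\,\Wel-\Pay .
\end{equation}

\emph{Step 2: the structure of the rare buyer's offer.} Fix $h\in Z^{t-1}$, and let $x_h(z)$ be the probability of a sale in round $t$ after the rare reports $(h,z)$. All these histories have positive probability, and the rare buyer's future values are independent of his past ones. He can report $z'$ in place of $z$ and then be truthful, so
\[
Y(h,z)\ge Y(h,z')+x_h(z')(z-z')\qquad\text{for all }z,z'\in Z .
\]
It follows that $x_h$ is nondecreasing. Extend it to a right-continuous step function, with integral $X_h$. Apply the inequality to neighboring grid points in both directions, and sum. Since the gaps are at most $\gamma$ and $x_h$ increases by at most $1$ in total,
\[
X_h(z)\le Y(h,z)-Y(h,0)\le X_h(z)+\gamma .
\]
Now $Y(h)=\E_{z\sim G}Y(h,z)$ and $\E_{z\sim G}X_h(z)\le\E_{v\sim F}X_h(kv)+\gamma$. So for every $r\in Z$,
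\begin{equation}\label{eq:incr}
Y(h,r)-Y(h)\ge X_h(r)-\E_{v\sim F}X_h(kv)-2\gamma .
\end{equation}

\emph{Step 3: the ordinary buyer poses as rare.} After reports $h$, and with value $v$, he reports the $r\in Z$ that maximizes $x_h(r)(v-r)+X_h(r)/k$. This expression is nonincreasing in $r$ between grid points, so he attains its supremum over $[0,1]$.

Let $r_t$ be his reports and $h_t=(r_1,\dots,r_t)$. Ex-post IR gives $Y(h_T)\ge Y(h_T)/k$. Using \eqref{eq:dev} and then summing \eqref{eq:incr},
\begin{align*}
\Wel-\Pay&\ge\E\sum_tx_{h_{t-1}}(r_t)(v_t-r_t)+\frac1k\,\E\,Y(h_T)\\
&\ge\frac{Y_0}k-\sum_t\E\,\Gamma_k(x_{h_{t-1}})-2\gamma T\ \ge\ \frac{Y_0}k-T(\Gamma+2\gamma).
\end{align*}
With \eqref{eq:Y0}, this gives $(1-1/k)\,\Pay\le T(\Gamma+3\gamma)$. The rare buyer pays at most $T$ in expectation, by ex-post IR. Also $\Gamma\ge\Gamma_k(0)=0$. The bound on the revenue follows. If the mechanism is deterministic, every $x_h$ is $\{0,1\}$-valued.
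\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rare}(a) and (b)]
The function $X$ is a mixture, of total mass at most $1$, of the functions $(z-p)^+$ with $p\ge0$. For $p>0$,
\[
\E\big[(kv-p)^+/k-(v-p)^+\big]=\int_{p/k}^p\Pr[v>z]\,dz\le\Mye(F)\ln k ,
\]
and for $p=0$ the left side is $0$. Dropping the term $X(r)/k\ge0$ from $\Gamma_k$, we get
\begin{equation}\label{eq:Gamma}
\Gamma_k(x)\le\Mye(F)\ln k+\E\Big[X(v)-\sup_rx(r)(v-r)\Big].
\end{equation}

\emph{Part (b).} If $x$ is $\{0,1\}$-valued, then $\sup_rx(r)(v-r)\ge X(v)$, so $\Gamma_k(x)\le\Mye(F)\ln k$. Since $k\ln k/(k-1)\to1$ as $k\to1$, it suffices to choose $k$ close to $1$ and then $\gamma$ and $\delta_0$ small.

\emph{Part (a).} Take $k=3$. Since $X(v)\le v\,x(v)$, the expectation in \eqref{eq:Gamma} is at most $\MB(F)$. Therefore
\[
\tfrac32\,\Gamma\le\tfrac32(1+\ln3)\,\MB(F)<3.149\,\MB(F).
\]
To compare with $\mu$, let $a<b$ be the smallest and largest points of $A$, and let $q$ be the smaller of their probabilities. Put $d=\min\{2a,(b-a)/2\}$ and $z=a+d$. Choosing $r=v$ shows that the integrand in $\Gamma_3(x)$ is at most $(X(3v)-X(v))/3\le2v/3$. We improve this at one point.
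\begin{itemize}
\item If $x(z)\le2/3$, then $X(3a)-X(a)\le2a-d/3$. So at $v=a$ the integrand is at most $2a/3-d/9$.
\item If $x(z)>2/3$, choose $r=z$ at $v=b$. The integrand is at most $\frac{3b-z}3-\frac23(b-z)\le2b/3-d/3$.
\end{itemize}
Hence $\frac32\Gamma\le\mu-qd/6$. Lemma~\ref{lem:rare}, with $\gamma$ and $\delta_0$ small, proves (a) with $c=qd/12$.
\end{proof}

\subsection{A matching mechanism}

We use a static auction followed by a fee, and we waive whatever part of the fee the buyer's reported utility does not cover. Higher bids then bring no benefit in later rounds, so the buyer has no reason to overbid, whatever he expects.

\begin{proof}[Proof of Theorem~\ref{th:rare}(c)]
Let $x$ attain $\MB(F)$. Take $\epsilon>0$ smaller than $\min A$ and than every gap in $A$. The allowed bids are $0$ and the numbers $a-\epsilon$ for $a\in A$. Let $\hat x$ be the right-continuous step function that starts at $0$ and moves to $x(a)$ at each $a-\epsilon$, and let $\hat X$ be its integral. Define
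\[
m(v)=\max_{z\text{ allowed}}\hat x(z)(v-z)\in[0,\hat X(v)],\qquad\Phi=T\big(\E_F[\hat X-m]-\epsilon\big).
\]
A bid $z$ wins with probability $\hat x(z)$ and pays $z$ if it wins. At the end, the buyer receives $(\sum_t\hat X(z_t)-\Phi)^+$. Averaged over the seller's coins, his utility is
\[
U=\max\Big\{\sum_t\hat x(z_t)(v_t-z_t),\ \ \sum_t\big[\hat x(z_t)(v_t-z_t)+\hat X(z_t)\big]-\Phi\Big\}.
\]

\emph{Admissibility.} Replace a bid above $v_t$ by the highest allowed bid not exceeding $v_t$, and keep the later bids as planned. The term in the first sum goes from nonpositive to nonnegative. The term in the second sum rises to its maximum, $\hat X(v_t)$. So some optimal strategy never overbids. Its utility is nonnegative in every round, and the direct mechanism that plays it on the buyer's behalf is admissible. Fix this strategy.

\emph{The buyer shades little.} Let $\tau$ be the total variation distance between $F$ and the empirical distribution of $v_1,\dots,v_T$. Put
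\[
\ell=\sum_t\big[\hat X(v_t)-\hat x(z_t)(v_t-z_t)-\hat X(z_t)\big]\in[0,T],\qquad U^*=\sum_t\hat X(v_t)-\Phi .
\]
Each term of $\ell$ is nonnegative. The choice of $\Phi$ gives $\sum_tm(v_t)\le U^*-\epsilon T+\tau T$. Therefore
\[
U\le\max\{U^*-\epsilon T+\tau T,\ U^*-\ell\}\le U^*-\epsilon\ell+\tau T .
\]
The buyer can secure $U^*$ by always making the highest allowed bid not exceeding his value. So $\E U\ge\E U^*$, and hence $\E\ell\le T\,\E\tau/\epsilon$.

\emph{Revenue.} If $v_t\in A$, then $z_t\le v_t-\epsilon$, and $\hat x=x(v_t)$ on $[v_t-\epsilon,v_t]$. So the $t$-th term of $\ell$ is at least $\epsilon\,(x(v_t)-\hat x(z_t))$. It follows that the welfare satisfies
\[
\sum_tv_t\hat x(z_t)\ge T\,\E_F[v\,x(v)]-\tau T-\ell/\epsilon .
\]
On the other hand, $U\le U^*+\tau T\le T(\E_Fm+\epsilon+2\tau)$. For $v\in A$ we have $m(v)\le\max_{r\in A,\,r\le v}x(r)(v-r)+\epsilon$. Subtracting utility from welfare, the revenue is at least
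\[
T\big(\MB(F)-2\epsilon-(3+\epsilon^{-2})\,\E\tau\big).
\]
For $\mix(F,G,\delta)$ we have $\E\tau\le\delta+O(\sqrt{|A|/T})$. Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Missing Proofs}\label{app:missing}

Fix an admissible mechanism for a single buyer whose values lie in $[v_{\min},1]$, with $v_{\min}>0$. Let $I(\theta)=\sum_t(1-x_t(\theta))$. The loss of the mechanism, meaning $\FB_T$ minus its revenue, is
\begin{equation}\label{eq:loss}
\E Y+\E\sum_t(1-x_t)\,v_t\ \ge\ \E Y+v_{\min}\,\E I .
\end{equation}
Suppose that the buyer can generate reports $\theta'$ that always form a path of positive probability. Then \eqref{eq:dev} and $Y(\theta')\ge0$ give
\begin{equation}\label{eq:mimic}
\E Y\ \ge\ \sum_t\E\big[v(\theta_t)-v(\theta'_t)\big]-\sum_t\E\big[(1-x_t(\theta'))\,\mathbf 1\{\theta_t\ne\theta'_t\}\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:rate}(b)]
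Write $\sigma=\sigma_1$. Given part (a), it remains to bound the loss from below when $\sigma>0$. We may assume that the loss is at most $\sigma\sqrt{T\ln T}$, so that $\E I=O(\sqrt{T\ln T})$ by \eqref{eq:loss}. Fix $\beta\in(0,1)$. Apply Fact~\ref{fact:tilt} to the centered value, with $\lambda=\beta\sigma^{-1}\sqrt{\ln T/T}$.

\emph{Step 1: paths drawn from $Q$ are mostly served.} Choose $\alpha>0$ with $(1+\alpha)\beta^2<1$. Comparing $J_T(\lambda)^{1+\alpha}$ with $J_T((1+\alpha)\lambda)$, which has mean $1$, gives
\[
\E\,J_T(\lambda)^{1+\alpha}=O\big(e^{T[\Lambda((1+\alpha)\lambda)-(1+\alpha)\Lambda(\lambda)]}\big)=O\big(T^{\alpha(1+\alpha)\beta^2/2}\big).
\]
By H\"older's inequality and $I/T\le1$,
\[
\E_Q[I/T]\le\big(\E\,J_T(\lambda)^{1+\alpha}\big)^{\frac1{1+\alpha}}\big(\E\,I/T\big)^{\frac\alpha{1+\alpha}}=O\Big(T^{\alpha\beta^2/2}\,(\ln T/T)^{\frac\alpha{2(1+\alpha)}}\Big).
\]
By the choice of $\alpha$, this is $O(T^{-c})$ for some $c>0$.

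\emph{Step 2: the deviation.} The buyer reports $\theta'_1=\theta_1$. In round $t\ge2$ he proceeds as follows.
\begin{itemize}
\item If $\theta'_{t-1}=\theta_{t-1}$, he draws $\theta'_t$ given $\theta_t$ so that the pair is a maximal coupling of $P(\theta_{t-1},\cdot)$ and $Q(\theta_{t-1},\cdot)$.
\item Otherwise he draws $\theta'_t$ from $Q(\theta'_{t-1},\cdot)$, independently of $\theta_t$.
\end{itemize}
Given the joint past, $\theta'_t$ always has law $Q(\theta'_{t-1},\cdot)$. So $\theta'$ is a $Q$-chain, and given $\theta'_1,\dots,\theta'_t$ its future is independent of $\theta_1,\dots,\theta_t$. Since $Q$ and $P$ have the same support, \eqref{eq:mimic} applies. By Fact~\ref{fact:tilt}, its first sum is
\[
T\Lambda'(\lambda)+O(1)=(\beta+o(1))\,\sigma\sqrt{T\ln T}.
\]

\emph{Step 3: the second sum is negligible.} Say that a \emph{split} occurs in round $s$ if $\theta_{s-1}=\theta'_{s-1}$ and $\theta_s\ne\theta'_s$. We have $P/Q=1+O(\lambda)$ on the common support. So a split has probability $O(\lambda)$ given the joint past and $\theta'_s$. By the conditional independence in Step 2, it also has probability $O(\lambda)$ given the whole path $\theta'$.

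The two chains always lie in the same cyclic class, and they move independently while they differ. So from any reachable pair of states they meet within a bounded number of rounds with probability bounded away from $0$, uniformly for small $\lambda$. Hence there is $\ell=O(\ln T)$ such that they differ throughout any given $\ell$ consecutive rounds with probability at most $1/T$.

If $\theta_t\ne\theta'_t$, then either a split occurred in the last $\ell$ rounds or the chains differed throughout those rounds. Since $x_t(\theta')$ depends only on $\theta'$, the second sum in \eqref{eq:mimic} is at most
\[
O(\lambda\ell)\,\E_QI+1=O(\lambda T^{1-c}\ln T)+1=o(\sqrt{T\ln T}).
\]
Thus the loss is at least $\E Y\ge(\beta-o(1))\,\sigma\sqrt{T\ln T}$, uniformly over mechanisms. Since $\beta<1$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
From any state of a finite chain, the expected average of the next $B$ values converges to a convex combination of the means of the recurrent classes reachable from that state. If all reachable classes have the same mean, the process is therefore forgetful, and Theorem~\ref{th:main} applies.

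Otherwise, some reachable recurrent class $C$ has mean $\mu_C<\bar\mu:=\lim_T\FB_T/T$. Fix a round $t_0$ with $p=\Pr[\theta_{t_0}\in C]>0$. Let the buyer ignore his states and report an independent path of the chain, conditioned on being in $C$ at round $t_0$. Then \eqref{eq:mimic} gives
\[
\E Y\ge T(\bar\mu-\mu_C)-o(T)-\E I/p .
\]
So $\E Y+\E I/p=\Omega(T)$, and by \eqref{eq:loss} the loss of every admissible mechanism is $\Omega(T)$.
\end{proof}

\end{document}
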